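\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\om}{\omega}
\newcommand{\ssq}{\subseteq}
\DeclareMathOperator{\rank}{rank}

\title{Fuglede's conjecture on cyclic groups of order $p^nm$,\\ $m$ square-free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a subset of a cyclic group of order $p^nm$, with $p$ prime and $m$ square-free, is spectral if and only if it tiles. In an arbitrary cyclic group, the same proof shows that spectral sets of prime power cardinality tile. We also obtain the first cyclic groups with arbitrarily many repeated prime factors in which all spectral sets tile. Together with the recent solution of the two-prime case, the method covers the orders $p^aq^br^c$ with $r>p^aq^b$, and all spectral sets of $2^ap^b$ elements. The main tool is a family of projections attached to a spectral pair, one for each $p$-adic digit, whose ranks are bounded by the determinant of the character matrix.
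\end{abstract}

\section{Introduction}

A bounded measurable set $\Omega\ssq\RR^d$ of positive measure is \emph{spectral} when $L^2(\Omega)$ has an orthogonal basis of exponentials. It is a \emph{tile} when some family of its translates covers almost every point exactly once. Fuglede \cite{Fuglede} conjectured that the two properties are equivalent. This is true for convex bodies \cite{LM}. In general, both implications fail for $d\geq3$ \cite{Tao,KM1,KM2,FMM}, and by a recent preprint also for $d=2$ \cite{Zhang2}. The case of the line is open.

Both notions make sense in a finite abelian group, with characters in place of exponentials. By the reductions of Dutkay and Lai \cite{DL} and the rationality theorem of Fu and Song \cite{FS}, each direction of the conjecture on $\RR$ is equivalent to the same direction on all the cyclic groups $\ZZ_N$.

The direction Spectral$\Rightarrow$Tile was proved for $N=p^n$ by \L aba \cite{Laba} and for $N=p^nq$ by Malikiosis and Kolountzakis \cite{MK}. The orders $p^nq^2$ \cite{KMSV1}, $pqr$ \cite{Shi}, $pqrs$ \cite{KMSV2} and $p^nqr$ \cite{Zhang1} followed. The strongest results to date are in preprints. Tan and Zhang \cite{TZ} treat all square-free $N$. Song and Wang \cite{SW}, and independently Fan and Kiss \cite{FK}, treat $N=p^aq^b$. Fallon, Kiss, Mayeli and Somlai \cite{FKMS} treat $N=p^2q^2r$ when $r>p^2q^2$, and Somlai \cite{Somlai} adjoins one large prime to a square-free order.

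More is known about Tile$\Rightarrow$Spectral, and a proof of the Coven--Meyerowitz conjecture, which implies it for all $N$, has been announced \cite{Pra}. We only need the following case, whose short proof is recalled in Section \ref{TS}.

\begin{thm}[\cite{Mal}]\label{known}
Let $N=p^nm$, where $p$ is prime and $m$ is square-free and prime to $p$. Then every tile of $\ZZ_N$ is spectral.
\end{thm}

Our main result gives the converse, so that Fuglede's conjecture holds in these groups. We write $v_p$ for the $p$-adic valuation.

\begin{thm}\label{mainthm}
Let $A\ssq\ZZ_N$ be spectral, and suppose that at most one prime $q$ satisfies
\[0<v_q(\#A)<v_q(N).\]
Then $A$ tiles $\ZZ_N$. In particular, this is the case if $N=p^nm$ with $m$ square-free, or if $N$ is arbitrary and $\#A$ is a prime power.
\end{thm}

This contains the theorems of \cite{MK,Zhang1,TZ}. The next result allows any number of repeated primes, at the price of a growth condition.

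\begin{thm}\label{largethm}
Let $N_0$ be of the form $p^nm$ with $m$ square-free, or of the form $p^aq^b$. Let $N=N_0r_1^{c_1}\dotsm r_t^{c_t}$, where the exponents are arbitrary and the $r_i$ are primes with
\[r_i>N_0r_1^{c_1}\dotsm r_{i-1}^{c_{i-1}}\qquad(1\leq i\leq t).\]
Then every spectral subset of $\ZZ_N$ tiles.
\end{thm}

The last result extends the two-prime theorem to groups with any number of prime factors.

\begin{thm}\label{cardthm}
Let $A\ssq\ZZ_N$ be spectral. If $\gcd(N,2\#A)$ has at most two distinct prime factors, then $A$ tiles $\ZZ_N$. In particular, this holds for every $N$ when $\#A=2^ap^b$ with $p$ prime.
\end{thm}

Theorem \ref{mainthm}, and Theorem \ref{largethm} for $N_0=p^nm$, are proved from scratch. The case $N_0=p^aq^b$ and Theorem \ref{cardthm} use the two-prime results of \cite{SW,FK}, which we state as Theorem \ref{twoprime} and do not reprove.

The proofs remove one prime at a time. Let $N=p^nM$, with $p$ odd and prime to $M$. To each of the $n$ digits in base $p$ we attach an orthogonal projection $E_s$ on $\CC^A$, and we show that
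\begin{equation}\label{introbound}
\rank E_1+\dotsb+\rank E_n\leq\#A\cdot v_p(\#A).
\end{equation}
If $v_p(\#A)$ of these projections are the identity, the others must vanish, and the problem descends to $\ZZ_M$. The condition is empty when $p\nmid\#A$. In the other cases that we treat, it follows by counting.

The closest earlier work is \cite{TZ}. Its elimination theorem is the case $n=1$, $p\nmid\#A$ of Proposition \ref{reduce} below, and it too rests on block identities for the character matrix and a $p$-adic argument. The projections $E_s$ are a spectral counterpart of the splitting of tilings in \cite{LL} and of the stripes in \cite{Pra}. The use of common tiling complements to adjoin a large prime comes from \cite{FKMS,Somlai}.

We do not settle the conjecture for all cyclic groups; the smallest order that our results leave open is $180$. What is missing is a general reason for each $E_s$ to be $0$ or $I$, and such a reason must use the cyclicity of $\ZZ_M$. Indeed, let $F$ be the Fourier matrix of $\ZZ_3$, and let $K_4$, $K_{12}$ be real Hadamard matrices of orders $4$ and $12$. Then
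\[\begin{pmatrix}F\otimes K_4&K_{12}\\F\otimes K_4&-K_{12}\end{pmatrix}\]
is the character matrix of a spectral pair in $\ZZ_3\times\ZZ_2^{24}$, and the analogue of $E_1$ for $p=3$ is the projection onto the span of the first twelve columns.

\section{Preliminaries}\label{prelim}

Let $\om$ be a primitive $N$th root of unity. The \emph{mask polynomial} of a nonempty set $A\ssq\ZZ_N$ is $A(X)=\sum_{a\in A}X^a$. Its coefficients are rational, so the vanishing of $A(\om^\xi)$ depends only on the order of $\xi\in\ZZ_N$. In the space $\HH=\CC^A$ with the standard inner product, put $e_\xi(a)=\om^{a\xi}$. Then
\[\langle e_\xi,e_{\xi'}\rangle=A(\om^{\xi-\xi'}).\]
A set $B\ssq\ZZ_N$ is a \emph{spectrum} of $A$, and $(A,B)$ is a \emph{spectral pair}, if $(e_b)_{b\in B}$ is an orthogonal basis of $\HH$. This does not depend on the choice of $\om$. We always write $k=\#A=\#B$. The square matrix $H=(\om^{ab})_{a\in A,b\in B}$ satisfies $H^*H=HH^*=kI$, so $(B,A)$ is a spectral pair as well.

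We write $B\oplus T=\ZZ_N$ if each element of $\ZZ_N$ is uniquely of the form $b+t$ with $b\in B$, $t\in T$. For the purpose of induction we prove a little more than tiling.

\begin{defn}
A spectral set $A\ssq\ZZ_N$ satisfies {\bf (U)} if there is one set $T$ such that $B\oplus T=\ZZ_N$ for every spectrum $B$ of $A$.
\end{defn}

A spectral set is a spectrum of each of its own spectra. Hence, if all spectral sets of cardinality $k$ in $\ZZ_N$ satisfy {\bf (U)}, then they all tile.

Fix a prime $p$ and write $N=p^nM$ with $p\nmid M$. The \emph{digits} $\xi_i\in\{0,\dotsc,p-1\}$ of $\xi\in\ZZ_N$ are defined by
\[\xi\equiv\xi_0+\xi_1p+\dotsb+\xi_{n-1}p^{n-1}\pmod{p^n}.\]
The \emph{level} of $\xi$ is the exponent of $p$ in the order of $\xi$. Thus $\xi-\xi'$ has level $s\geq1$ exactly when $n-s$ is the first place at which the digits of $\xi$ and $\xi'$ differ. Put
\[S_A=\{s:1\leq s\leq n,\ \Phi_{p^s}(X)\mid A(X)\},\]
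where $\Phi_d$ is the $d$th cyclotomic polynomial. Since $\Phi_{p^s}(X)=\sum_{j=0}^{p-1}X^{jp^{s-1}}$, setting $X=1$ gives
\begin{equation}\label{T1}
p^{\#S_A}\mid\#A.
\end{equation}
Reducing $A(X)$ modulo $X^{p^s}-1$ also shows that, for $s\in S_A$, the $p$ classes modulo $p^s$ inside a given class modulo $p^{s-1}$ contain equally many elements of $A$.

The first proposition is the classical argument for $\ZZ_{p^n}$ \cite{Laba,MK}, with the factor $M$ carried along.

\begin{prop}\label{packing}
If $A\ssq\ZZ_N$ is spectral, then $k\leq p^{\#S_A}M$. If moreover $M\mid k$, then $A$ satisfies {\bf (U)}.
\end{prop}

\begin{proof}
Let $T$ consist of the $\tau\in M\ZZ_N$ with $\tau_{n-s}=0$ for all $s\in S_A$, so that $\#T=p^{n-\#S_A}$. A nonzero difference $\xi$ of elements of $T$ has order $p^s$ with $s\notin S_A$, so $A(\om^\xi)\neq0$. Therefore $\xi\notin B-B$ for any spectrum $B$. The sums $b+\tau$ are thus distinct, which gives the inequality. If $M\mid k$, then \eqref{T1} forces equality, and $B\oplus T=\ZZ_N$.
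\end{proof}

For the rest of this section, $p$ is \emph{odd}, $n\geq1$, and $(A,B)$ is a spectral pair. Write $\om=\zeta\eta$, where $\zeta$ has order $p^n$ and $\eta$ has order $M$, and put $\theta=\zeta^{p^{n-1}}$.

Functions on $A$ act on $\HH$ by multiplication. For $0\leq s\leq n$, let $\FF_s$ be the algebra of those functions that depend only on $a\bmod p^s$. It is spanned by the $e_\xi$ with $p^s\xi=0$. For $1\leq s\leq n$, the \emph{$s$-blocks} are the subspaces
\[\HH_y=\operatorname{span}\{e_b:b\in B,\ b\equiv y\bmod p^{n-s+1}\},\]
indexed by the residues $y$ modulo $p^{n-s+1}$. They form an orthogonal decomposition of $\HH$. Two vectors $e_b$, $e_{b'}$ lie in the same $s$-block exactly when $b-b'$ has level less than $s$.

\begin{lemma}\label{blocks}
Let $\HH_y$ be an $s$-block.
\begin{enumerate}
\item If $f\in\FF_{s-1}$, then $f\HH_y\ssq\HH_y$.
\item If $\xi$ has order $p^s$, then $e_\xi\HH_y\ssq\HH_y+\HH_{y+\xi}$.
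\end{enumerate}
\end{lemma}

\begin{proof}
Let $b\neq b'$ be in $B$, and let the order of $\xi$ be a power of $p$. If $b+\xi-b'$ has the same level as $b-b'$, then it has the same order, so $\langle e_\xi e_b,e_{b'}\rangle=0$.

Now let $e_b\in\HH_y$ and $e_{b'}\notin\HH_y$, so that $b-b'$ has level at least $s$. Adding an element of order at most $p^{s-1}$ does not change this level, which proves (1). If $\xi$ has order $p^s$, the level changes only when $b+\xi-b'$ has level less than $s$, that is, when $e_{b'}\in\HH_{y+\xi}$. This proves (2).
\end{proof}

For $i,j\in\ZZ_p$, let $P_{s,i}$ be multiplication by the indicator of $\{a\in A:a_{s-1}=i\}$, and let $Q_{s,j}$ be the orthogonal projection onto the span of the $e_b$ with $b_{n-s}=j$. Put
\[V_s=\sum_i\theta^iP_{s,i}.\]
This is a unitary operator with $V_s^p=I$, and $P_{s,i}=\frac1p\sum_{t=0}^{p-1}\theta^{-it}V_s^t$. If $\xi$ has order $p^s$ and $t=\xi_{n-s}$, then $t\neq0$ and
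\begin{equation}\label{char}
e_\xi=fV_s^t,\qquad\text{where } f(a)=\zeta^{(a_0+\dotsb+a_{s-2}p^{s-2})\xi}.
\end{equation}
Both $f$ and $f^{-1}$ belong to $\FF_{s-1}$. So Lemma \ref{blocks} gives, for every $s$-block,
\begin{equation}\label{twoterm}
V_s^t\HH_y\ssq\HH_y+\HH_{y+tp^{n-s}}\qquad(1\leq t\leq p-1).
\end{equation}
We now show that the two terms on the right come from two orthogonal subspaces.

\begin{prop}\label{split}
Let $W=\sum_jQ_{s,j+1}V_sQ_{s,j}$ and $E_s=W^p$. Then:
\begin{enumerate}
\item $E_s$ is an orthogonal projection that commutes with all $P_{s,i}$ and $Q_{s,j}$.
\item For every $s$-block $\HH_y$ and every $t\geq0$,
\[V_s^tE_s\HH_y\ssq\HH_{y+tp^{n-s}},\qquad V_s^t(I-E_s)\HH_y\ssq\HH_y.\]
\item $\ker E_s=\{\phi\in\HH:P_{s,i}Q_{s,j}\phi=Q_{s,j}P_{s,i}\phi\text{ for all }i,j\}$.
\end{enumerate}
\end{prop}

\begin{proof}
We omit the index $s$. Say that an operator has \emph{degree} $d\in\ZZ_p$ if it maps $Q_j\HH$ into $Q_{j+d}\HH$ for all $j$. Every operator is uniquely a sum of operators of degrees $0,\dotsc,p-1$. Degrees add in products and change sign in adjoints. By \eqref{twoterm}, $V=C+W$, where $C$ preserves every $s$-block and $W$ maps $\HH_y$ into $\HH_{y+p^{n-s}}$. Their degrees are $0$ and $1$.

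As $p$ is odd, the part of degree $1$ of $V^*V=I$ is
\[C^*W=0.\]
By \eqref{twoterm} with $t=2$, the operator $V^2$ has no part of degree $1$, so $CW+WC=0$. Hence $C^*CW=-C^*WC=0$. It follows that $(CW)^*CW=0$, and therefore
\[CW=WC=0.\]
Consequently $I=V^p=C^p+W^p$, so $I-E=C^p$ and $E(I-E)=0$. The ranges of $E$ and $I-E$ lie in those of $W$ and $C$, which are orthogonal because $C^*W=0$. Thus $E$ is an orthogonal projection. It has degree $0$ and commutes with $V$, which proves (1). Part (2) follows from $V^tE=W^{t+p}$ and $V^t(I-E)=C^{t+p}$.

On $\ker E$ we have $V=C$, so $V$, and with it every $P_i$, commutes with the $Q_j$ there. Conversely, let $\phi$ satisfy the relations in (3). By (1), so does $E\phi$, and hence $VQ_jE\phi=Q_jVE\phi$. The left side lies in $Q_{j+1}\HH$ and the right side in $Q_j\HH$, so both vanish. As $V$ is invertible and $j$ is arbitrary, $E\phi=0$.
\end{proof}

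\begin{lemma}\label{branch}
Let $b\in B$, let $\xi$ have order $p^s$, and let $\Pi$ be the orthogonal projection onto the $s$-block containing $e_b$. With $f$ and $t$ as in \eqref{char},
\begin{equation}\label{brancheq}
\Pi e_{b+\xi}=fV_s^t(I-E_s)e_b.
\end{equation}
In particular, if $b+\xi\in B$ then $E_se_b=e_b$, and if $E_s=I$ then $s\in S_A$.
\end{lemma}

\begin{proof}
Write $e_{b+\xi}=fV_s^tE_se_b+fV_s^t(I-E_s)e_b$. By Proposition \ref{split}(2) and Lemma \ref{blocks}(1), the second term lies in the block of $e_b$ and the first lies in a different block. This is \eqref{brancheq}. If $b+\xi\in B$, the left side of \eqref{brancheq} vanishes. If $E_s=I$, the right side vanishes, so $A(\om^\xi)=\langle e_{b+\xi},e_b\rangle=0$.
\end{proof}

We come to the bound \eqref{introbound}.

\begin{prop}\label{rank}
$\displaystyle\sum_{s=1}^n\rank E_s\leq k\,v_p(k)$.
\end{prop}

\begin{proof}
Put $R_s=\sum_iP_{s,i}Q_{s,i}$. This operator preserves the kernel and the range of $E_s$. On the kernel, $R_s$ is a projection, by Proposition \ref{split}(3). On the range, Proposition \ref{split}(2) gives $Q_{s,i}V_s^tQ_{s,i}=0$ for $1\leq t\leq p-1$, so there
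\[R_s^*R_s=\sum_iQ_{s,i}P_{s,i}Q_{s,i}=\frac1p\,I.\]
Hence the leading coefficient of the polynomial $\det(I+zR_s)$, which is the determinant of $R_s$ on the range of $E_s$, has squared modulus $p^{-\rank E_s}$.

Let $G_s(z)=(I+zR_s)\dotsm(I+zR_1)$ and $G_0(z)=I$. We show by induction on $s$ that
\begin{equation}\label{product}
G_s(z)e_b=g_se_b,\qquad g_s=\prod_{\sigma=1}^s\bigl(1+zP_{\sigma,b_{n-\sigma}}\bigr)\in\FF_s,
\end{equation}
for every $b\in B$ and $z\in\CC$. Indeed, $g_{s-1}e_b$ lies in the $s$-block of $e_b$, by Lemma \ref{blocks}(1). On this block $R_s$ acts as $P_{s,b_{n-s}}$, which gives the induction step.

The vectors $e_b$ are the columns of $H$. So by \eqref{product}, every entry of the matrix $G_n(z)H$ has the form $(1+z)^\mu\om^{ab}$ with an integer $\mu\geq0$. Therefore
\[\det H\cdot\prod_{s=1}^n\det(I+zR_s)\in\ZZ[\om][z].\]
The leading coefficient $\gamma$ of this polynomial is an algebraic integer. Since $|\det H|^2=k^k$, we have
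\[\gamma\overline\gamma=k^k\,p^{-\sum_s\rank E_s}.\]
This number is rational and an algebraic integer, hence an integer.
\end{proof}

\begin{defn}
The odd prime $p$ is \emph{regular} for $(A,B)$ if $E_s=I$ for $v_p(k)$ values of $s$. In particular, $p$ is regular whenever $p\nmid k$.
\end{defn}

Our last tool removes a regular prime. Put
\[A^\circ=\{a\in A:a_{s-1}=0\text{ for all }s\in S_A\},\]
and let $A'\ssq\ZZ_M$ be the reduction of $A^\circ$ modulo $M$. These sets depend on $A$ alone.

\begin{prop}\label{reduce}
Suppose that $p$ is regular for $(A,B)$, and let $e=v_p(k)$.
\begin{enumerate}
\item $A'$ is a spectral subset of $\ZZ_M$, and $\#A'=\#A^\circ=k/p^e$.
\item If $p$ is regular for every spectrum of $A$, and $A'$ satisfies {\bf (U)}, then $A$ satisfies {\bf (U)}.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S=\{s:E_s=I\}$. By Proposition \ref{rank}, $\#S=e$ and $E_s=0$ for $s\notin S$. By Lemma \ref{branch} and \eqref{T1}, $S=S_A$. For $z\in\ZZ_N$, put
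\[B_z=\{b\in B:(z-b)_{n-s}=0\text{ for all }s\in S\}.\]
We will show that for $b,b'\in B_z$,
\begin{equation}\label{orth}
\sum_{a\in A^\circ}\eta^{a(b-b')}=\begin{cases}k/p^e&\text{if }b=b',\\0&\text{otherwise.}\end{cases}
\end{equation}

The level $\sigma\geq0$ of $b'-b=(z-b)-(z-b')$ is not in $S$. Let $\xi$ be the element of order $p^\sigma$ with $\xi\equiv b'-b\pmod{p^n}$. The indicator of $A^\circ$ is $\prod_{s\in S}P_{s,0}$, so the sum in \eqref{orth} equals
\[p^{-e}\sum_{(t_s)}\Bigl\langle\Bigl(\prod_{s\in S}V_s^{t_s}\Bigr)e_\xi e_b,\,e_{b'}\Bigr\rangle,\qquad0\leq t_s\leq p-1.\]
In a given term, let $\rho$ be the largest index with $t_\rho\neq0$, and put $\rho=0$ if there is none. As $\sigma\notin S$, there are three possibilities.
\begin{itemize}
\item If $\rho>\sigma$, the multiplier of $e_b$ is $V_\rho^{t_\rho}$ times an element of $\FF_{\rho-1}$. Since $E_\rho=I$, it carries $e_b$ into a different $\rho$-block. But $e_b$ and $e_{b'}$ lie in the same $\rho$-block, so the term is zero.
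\item If $\rho<\sigma$, the multiplier lies in $\FF_\sigma$. This algebra is generated by $\FF_{\sigma-1}$ and $V_\sigma$, so it preserves the $\sigma$-blocks, because $E_\sigma=0$. But $e_b$ and $e_{b'}$ lie in different $\sigma$-blocks, so the term is zero.
\item If $\rho=\sigma=0$, the term is $\langle e_b,e_{b'}\rangle$.
\end{itemize}
This proves \eqref{orth}.

Taking $b=b'=z$ gives $\#A^\circ=k/p^e$, and then the orthogonality in \eqref{orth} gives $\#B_z\leq k/p^e$ for all $z$. Each $b\in B$ belongs to $B_z$ for a proportion $p^{-e}$ of the $z\in\ZZ_N$, so equality holds for all $z$. The matrix $(\eta^{ab})_{a\in A^\circ,b\in B_z}$ is therefore square and invertible. In particular it has no repeated rows or columns, so reduction modulo $M$ is injective on $A^\circ$ and on $B_z$. By \eqref{orth}, the image of $B_z$ is a spectrum of $A'$. This proves (1).

For (2), let $T'\ssq\ZZ_M$ be a common tiling complement of the spectra of $A'$, and put
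\[T=\{\tau\in\ZZ_N:\tau_{n-s}=0\text{ for all }s\in S_A,\ \ \tau\bmod M\in T'\}.\]
This set does not depend on $B$. For $z\in\ZZ_N$ and $b\in B$, we have $z-b\in T$ if and only if $b\in B_z$ and $(z-b)\bmod M\in T'$. Exactly one $b$ has these properties, so $B\oplus T=\ZZ_N$.
\end{proof}

\section{Tile$\Rightarrow$Spectral, $N=p^nm$}\label{TS}

This section contains nothing new; it recalls why Theorem \ref{known} holds. We need Tijdeman's dilation theorem \cite{Tij}, in the form given in \cite[Lemma 3.1]{CM}.

\begin{lemma}\label{dilate}
If $A\oplus T=\ZZ_N$ and the positive integer $r$ is prime to $\#T$, then
\[A(X)T(X^r)\equiv1+X+\dotsb+X^{N-1}\pmod{X^N-1}.\]
\end{lemma}

Let $A\oplus T=\ZZ_N$, and write $\#A=p^er$ with $r\mid m$. Since $m$ is square-free, $r$ is prime to $\#T=p^{n-e}m/r$. Also $\#S_T\leq n-e$, by \eqref{T1}. Put
\[B=\{b\in\ZZ_N:b\equiv0\bmod m/r,\ \ b_{n-s}=0\text{ for all }s\in S_T\},\]
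so that $\#B=p^{n-\#S_T}r\geq\#A$. If $\xi$ is a nonzero difference of elements of $B$, then $r\xi$ has order $p^s$ for some $s\geq0$ not in $S_T$. Hence $T(\om^{r\xi})\neq0$, and Lemma \ref{dilate} gives $A(\om^\xi)=0$. The vectors $e_b$, $b\in B$, are thus orthogonal, and there are at least $\#A$ of them. So $B$ is a spectrum of $A$.

\section{Spectral$\Rightarrow$Tile, $N=p^nM$ with $p>M$}\label{STlarge}

\begin{prop}\label{large}
Suppose that every spectral subset of $\ZZ_M$ satisfies {\bf (U)}. If $p>M$ is prime and $n\geq1$, then every spectral subset of $\ZZ_{p^nM}$ satisfies {\bf (U)}.
\end{prop}

\begin{proof}
For $M=1$ this is Proposition \ref{packing}, so we may assume that $p$ is odd. By Proposition \ref{reduce}, it suffices to show that $p$ is regular for every spectral pair $(A,B)$. Applying \eqref{T1} and Proposition \ref{packing} to $B$, we get
\[p^{\#S_B}\leq p^{v_p(k)}\leq k\leq p^{\#S_B}M<p^{\#S_B+1}.\]
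Hence $\#S_B=v_p(k)$, and it is enough to prove that $E_s=I$ whenever $n-s+1\in S_B$.

Fix such an $s$ and an integer $y$, and put
\[B^{(j)}=\{b\in B:b\equiv y+jp^{n-s}\bmod p^{n-s+1}\},\qquad j\in\ZZ_p.\]
These $p$ sets have the same cardinality. Call a residue modulo $M$ \emph{private to $j$} if it occurs in $B^{(j)}$ and in none of the other $p-1$ sets. There are only $M<p$ residues, so some $j$ has no private residue. For every $b\in B^{(j)}$ there is then an element $b'\equiv b\pmod M$ in one of the other sets, and $b'-b$ has order $p^s$. By Lemma \ref{branch}, the whole block $\HH_{y+jp^{n-s}}$ lies in the range of $E_s$.

By Proposition \ref{split}, $V_s^t$ preserves the range of $E_s$ and maps this block into $\HH_{y+(j+t)p^{n-s}}$. The map is onto, since the dimensions agree. So all $p$ blocks lie in the range of $E_s$. As $y$ was arbitrary, $E_s=I$.
\end{proof}

To begin an induction with two primes, we quote the following.

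\begin{thm}[{\cite[Theorem 1]{SW}, \cite[Theorem 1.2 and Lemma 3.1]{FK}}]\label{twoprime}
Let $N$ have at most two distinct prime factors.
\begin{enumerate}
\item Every spectral subset of $\ZZ_N$ tiles.
\item Let $h:\ZZ_N\to\RR$ satisfy $h\geq0$, $\widehat h\geq0$ and $h(0)=1$. Then the sets $B$ with $\mathbf 1_B*h=1$ tile $\ZZ_N$ with a common complement.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{largethm}]
By Proposition \ref{large} and induction on $t$, it suffices to know that every spectral set $A\ssq\ZZ_{N_0}$ satisfies {\bf (U)}. For $N_0=p^nm$ this is proved in Section \ref{ST}, which does not use the present section.

For $N_0=p^aq^b$, let $\om$ have order $N_0$ and put $h(\xi)=k^{-2}|A(\om^\xi)|^2$. Then $h\geq0$, $\widehat h\geq0$ and $h(0)=1$. For any spectrum $B$ of $A$, Parseval's identity gives
\[\sum_{b\in B}h(\xi-b)=k^{-2}\sum_{b\in B}|\langle e_\xi,e_b\rangle|^2=1.\]
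So {\bf (U)} follows from Theorem \ref{twoprime}(2).
\end{proof}

\section{Spectral$\Rightarrow$Tile, $N=p^nm$}\label{ST}

We now prove Theorem \ref{mainthm}. Odd primes that do not divide $k$ are regular, so they can be removed. The proof of Proposition \ref{split} does not work for the prime $2$, and we must therefore keep the $2$-part of $N$ even when $k$ is odd. The next proposition deals with this situation, by reducing modulo a prime ideal above $2$ and forcing equality in Proposition \ref{rank}.

\begin{prop}\label{odd}
Let $N=2^cp^nm$, where $p$ is an odd prime, $n\geq1$, and $m$ is prime to $2p$. Let $(A,B)$ be a spectral pair in $\ZZ_N$ such that $k$ is odd and $m\mid k$. Then $p$ is regular for $(A,B)$.
\end{prop}

\begin{proof}
Put $e=v_p(k)$. Let $\OO$ be the localization of $\ZZ[\om]$ at a prime ideal containing $2$, let $\qq$ be its maximal ideal, and let $L=\OO^A\ssq\HH$. Since $\det H\cdot\det H^*=k^k$ is odd, both $H$ and $H^*$ are invertible over $\OO$. So $L$ has two bases: the standard vectors $\delta_a$, $a\in A$, and the vectors $e_b$, $b\in B$.

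It follows that $L$ is preserved by $V_s$, by the $Q_{s,j}$, and by the projections onto the $s$-blocks. Hence it is preserved by $E_s$. As $E_s$ is idempotent, $L$ is the direct sum of the free modules $E_sL$ and $(I-E_s)L$. The image $Y_s$ of $E_sL$ in the vector space $L/\qq L$ therefore has dimension $\rank E_s$.

Say that $b\in B$ \emph{branches at $s$}, where $1\leq s\leq n$, if there is $b'\in B$ such that $b'\equiv b\pmod m$ and $b'-b$ has level $s$. Let $\ell(b)$ be the number of $s$ at which $b$ branches.

\begin{claim}\label{claim1}
Distinct elements of $B$ are distinct modulo $p^nm$. If $b$ branches at $s$, then the image of $e_b$ in $L/\qq L$ lies in $Y_s$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $b'\equiv b\pmod m$, and write $b'-b=\xi+\xi'$, where the orders of $\xi$ and $\xi'$ are powers of $p$ and $2$ respectively. A root of unity whose order is a power of $2$ is congruent to $1$ modulo $\qq$, so
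\[e_{b'}\equiv e_{b+\xi}\pmod{\qq L}.\]
If $\xi=0$, this forces $b'=b$, because the $e_b$ form a basis of $L/\qq L$. If $\xi$ has order $p^s$ with $s\geq1$, then $\Pi e_{b'}=0$ in the notation of Lemma \ref{branch}. So \eqref{brancheq} gives $fV_s^t(I-E_s)e_b\in\qq L$. The operator $fV_s^t$ is diagonal, with roots of unity as entries, and hence $(I-E_s)e_b\in\qq L$.
\end{proof}

\begin{claim}\label{claim2}
$\sum_{b\in B}\ell(b)\geq ke$.
\end{claim}

\begin{proof}[Proof of Claim]
This is Kraft's inequality for prefix codes, followed by convexity. For $b\in B$, let $Z_b$ be the set of $z\in\ZZ_N$ such that $z\equiv b\pmod m$, and $z_{n-s}=b_{n-s}$ for every $s$ at which $b$ branches. Then $\#Z_b=Np^{-\ell(b)}/m$.

These sets are pairwise disjoint. This is clear when $b\not\equiv b'\pmod m$. If $b\neq b'$ are congruent modulo $m$, then $b-b'$ has some level $s\geq1$, by Claim \ref{claim1}. Both elements branch at $s$, and $b_{n-s}\neq b'_{n-s}$.

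Hence $\sum_bp^{-\ell(b)}\leq m$. Since $p^em\mid k$, the inequality of the arithmetic and geometric means gives
\[p^{-\frac1k\sum_b\ell(b)}\leq\frac1k\sum_{b\in B}p^{-\ell(b)}\leq\frac mk\leq p^{-e}.\qedhere\]
\end{proof}

Let $\beta_s$ be the number of elements of $B$ that branch at $s$. By Claim \ref{claim1}, $\beta_s\leq\dim Y_s$. Together with Claim \ref{claim2} and Proposition \ref{rank}, this gives
\begin{equation}\label{equal}
ke\leq\sum_{b\in B}\ell(b)=\sum_{s=1}^n\beta_s\leq\sum_{s=1}^n\rank E_s\leq ke.
\end{equation}
Equality holds throughout. So \emph{each $Y_s$ is spanned by the images of some of the $e_b$}.

We now apply this conclusion to the pair $(B,A)$, with $\om^{-1}$ in place of $\om$. The map $H^*:\CC^A\to\CC^B$ is a multiple of a unitary map, and it carries $L$ onto $\OO^B$. It sends $e_b$ to $k\delta_b$, and $\delta_a$ to the character $(\om^{-ab})_{b\in B}$. It therefore transforms $Q_{s,j}$ and $P_{s,i}$ into the operators $P_{n-s+1,j}$ and $Q_{n-s+1,i}$ of the new pair. The description of the kernel in Proposition \ref{split}(3) is symmetric in these two families, so $H^*$ transforms $E_s$ into the projection $E_{n-s+1}$ of the new pair. Hence \emph{each $Y_s$ is also spanned by the images of some of the $\delta_a$}.

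If $Y_s\neq0$, it contains the image of some $e_b$, and no coordinate of this image is zero. So $Y_s$ contains the images of all the $\delta_a$, and $\rank E_s=k$. Every $E_s$ is therefore $0$ or $I$, and by \eqref{equal} exactly $e$ of them equal $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The hypothesis involves only $N$ and $k$. It is therefore enough to show that every spectral set that meets it satisfies {\bf (U)}. We use induction on $N$, the case $N=1$ being trivial. Let $D$ be the set of primes $q$ with $v_q(k)<v_q(N)$. There are three cases.

\bigskip\noindent
\framebox{$\#D\leq1$}
Choose a prime $p\mid N$ with $D\ssq\{p\}$, and write $N=p^nM$ with $p\nmid M$. Then $M\mid k$, and Proposition \ref{packing} applies.

\bigskip\noindent
\framebox{Some odd $p\in D$ does not divide $k$}
Then $p$ is regular for every spectrum of $A$. The set $A'\ssq\ZZ_M$ of Proposition \ref{reduce} is spectral, has $k$ elements, and meets the hypothesis of the theorem. It satisfies {\bf (U)} by induction, and hence so does $A$.

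\bigskip\noindent
\framebox{$\#D\geq2$, and every odd prime in $D$ divides $k$}
By hypothesis, at most one prime in $D$ divides $k$. So $D=\{2,p\}$ with $p$ odd, and $k$ is odd. Thus $N=2^cp^nm$ with $m$ prime to $2p$ and $m\mid k$. By Proposition \ref{odd}, $p$ is regular for every spectrum of $A$. The spectral set $A'\ssq\ZZ_{2^cm}$ has $k/p^{v_p(k)}$ elements, a multiple of $m$. It satisfies {\bf (U)} by Proposition \ref{packing}, applied with the prime $2$. By Proposition \ref{reduce}, so does $A$.

\bigskip
Finally, a prime $q$ with $0<v_q(k)<v_q(N)$ satisfies $q^2\mid N$ and $q\mid k$. There is at most one such prime if $N=p^nm$ with $m$ square-free, or if $k$ is a prime power.
\end{proof}

\section{Spectral$\Rightarrow$Tile, $\#A=2^ap^b$}

\begin{proof}[Proof of Theorem \ref{cardthm}]
Let $N'$ be the largest divisor of $N$ all of whose prime factors divide $2k$. If $p$ is an odd prime factor of $N$ that does not divide $k$, then $p$ is regular. Also $S_A$ is empty by \eqref{T1}, so $A^\circ=A$. Applying Proposition \ref{reduce}(1) to these primes in turn, we find that reduction modulo $N'$ maps $A$ injectively onto a spectral subset of $\ZZ_{N'}$.

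By hypothesis, $N'$ has at most two prime factors. The image of $A$ therefore tiles $\ZZ_{N'}$, by Theorem \ref{twoprime}(1). The preimage in $\ZZ_N$ of a tiling complement is a tiling complement of $A$.
\end{proof}

A finite set $A\ssq\ZZ$ is \emph{spectral} if there is $\Lambda\ssq\RR/\ZZ$ such that the functions $a\mapsto e^{2\pi i\lambda a}$, $\lambda\in\Lambda$, form an orthogonal basis of $\CC^A$. Fu and Song \cite[Theorem 1.2]{FS} prove that if $0\in\Lambda$, then $\Lambda\ssq\QQ/\ZZ$. With their theorem, our result passes to the integers.

\begin{cor}
Let $A\ssq\ZZ$ have $2^ap^b$ elements, where $p$ is prime and $a,b\geq0$. Then $A$ is spectral if and only if it tiles $\ZZ$.
\end{cor}

\begin{proof}
A tile of $\ZZ$ whose cardinality has at most two prime factors is spectral, by \cite[Theorems B1 and B2]{CM} and \cite[Theorem 1.5(i)]{Laba}. Conversely, let $\Lambda$ be a spectrum of $A$, translated so that $0\in\Lambda$. Let $N$ be a common denominator of $\Lambda$ that exceeds the diameter of $A$. Then $A$ maps injectively onto a spectral subset of $\ZZ_N$. This subset tiles $\ZZ_N$ by Theorem \ref{cardthm}, so $A$ tiles $\ZZ$.
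\end{proof}

\end{document}
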